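# Routed inductive definitions: decidable entailment and regular grammars for every treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

We replace the connectivity condition of separation logic with inductive definitions by a system of linear inequalities, checkable in polynomial time. Definitions that satisfy it are called *routed*. Entailment from an arbitrary formula to a routed one is decidable in elementary time, under either of the two known side conditions on dangling pointers. It is 2EXPTIME-complete for polynomial weights, a case that contains the progressing and connected fragments.

The class is also expressively complete: established routed formulas define exactly the CMSO-definable sets of closed heaps of bounded treewidth. As a consequence we obtain regular grammars for all CMSO-definable sets of graphs of bounded treewidth, a problem that was open from treewidth 3 on. The proof rests on a new decomposition theorem. That theorem also bounds guided treewidth by a polynomial in treewidth, answering a question of Bojańczyk and Pilipczuk.

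## 1. Introduction

### Previous results

Entailment between symbolic heaps with inductive predicates is undecidable [1]. It becomes decidable when the rules are *progressing*, *connected* and *established* [19], and is then 2EXPTIME-complete [14, 22].

Echenim, Iosif and Peltier [15] asked how far these conditions can be relaxed, and replaced establishment by a restriction on equational atoms. Their later *safe* fragment [16] requires only progress on the left-hand side. Dropping both establishment and the restriction gives undecidability [17], and so does dropping connectivity on the right [16]. Some other systems can be rewritten into connected ones [6]. But connectivity limits what can be expressed. It forces all cells to be reachable from boundedly many roots, and so excludes even trees represented by parent pointers.

The natural benchmark is counting monadic second-order logic (CMSO) on structures of bounded treewidth. Iosif and Zuleger [20], working with a relational variant of separation logic, asked for a fragment with exactly monadic second-order expressive power on such structures. They point out the main obstacle: whether a given inductive definition is MSO-definable is undecidable.

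The same problem for hyperedge-replacement (HR) graph grammars goes back to Courcelle [11]. His regular grammars, and the more general tree-verifiable grammars [9], miss some CMSO-definable sets of bounded treewidth. Complete formalisms are known for treewidth 2 [7, 13]. The case of treewidth at least 3 is stated as open in [7] and raised again in [8].

Bojańczyk and Pilipczuk [4] proved that CMSO-definability equals recognizability for bounded treewidth. They bounded their parameter *guided treewidth* in terms of pathwidth, and asked whether it is bounded in terms of treewidth.

### Results

Routed formulas, their *contracts* and the *weight* $W$ of a contract are defined in Section 2. Let $n$ be the input size. Let $d$ be the number of constants plus the largest number of symbols in a rule or disjunct.

**Theorem 1.** One can decide in polynomial time whether a formula is routed, and if so compute a contract of minimum weight. This weight is at most $2^{\mathrm{poly}(n)}$. Formulas with progressing and connected rules are routed with weight 1.

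**Theorem 2.** Let $\varphi$ be any formula and let $\psi$ be routed with weight $W$. Suppose that $\psi$ is restricted, or that one of $\varphi,\psi$ is established. Then $\varphi\models\psi$ is decidable in time $2^{n^{\mathrm{poly}(d,W)}}$. The problem is 2EXPTIME-complete for polynomially bounded $W$, and is in 3EXPTIME in general.

**Theorem 3.** A set of closed heaps is the set of models of an established routed formula if and only if it is CMSO-definable and has bounded treewidth.

Thus no relaxation of the three conditions that stays within CMSO and bounded treewidth can define more sets of closed heaps. It also follows that established routed formulas are closed under intersection, difference, and conjunction with any CMSO sentence.

**Theorem 4.** There is a polynomial-time checkable class of HR grammars that generates exactly the CMSO-definable sets of hypergraphs of bounded treewidth. Inclusion of an arbitrary HR language in the language of such a grammar is decidable within the time bound of Theorem 2.

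An *elimination forest* of a graph $G$ is a rooted forest $F$ on $V(G)$ such that every edge of $G$ joins an ancestor to a descendant. Write $F_v$ for the set of descendants of $v$, including $v$. Write $N(X)$ for the set of neighbours of $X$ outside $X$.

**Theorem 5.** Every graph $G$ of treewidth less than $k$ has an elimination forest $F$, with one tree for each component, and paths $P_v$ in $G$ from each non-root $v$ to its parent, such that:

1. $|N(F_v)|\le\beta=84k^2$ for all $v$;
2. every vertex is a non-final vertex of at most $\gamma=O(k^5)$ of the paths $P_v$.

Consequently, $G$ has guided treewidth $O(k^8)$.

The paths cannot be replaced by edges. In general the tree of a bounded-width decomposition cannot even be chosen as a minor of $G$ [2], although it can be chosen as a subgraph when $G$ is connected and has bounded pathwidth [5]. The closest earlier statement, extracted from [4] in [18], has paths of bounded congestion but bags of unbounded size.

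### Ideas taken from elsewhere

The summaries of Section 4 descend from the abstractions in [15, 22]. Iterated calls are the periodic parallel rules of [7, 11]. In Section 5, Lemma 8(a) is a protrusion decomposition in the sense of [3], and the idea of halving the most frequent routing request comes from [4].

## 2. Routed definitions

### Heaps

Fix an infinite set of locations, a finite ranked alphabet of labels, and finitely many constants. The constants stand for nil and for the free variables of an entailment. We fix their values and write $C$ for the set of these values. In Theorem 3, distinct constants have distinct values. Theorem 2 does not need this, so entailment over all stores is decided by trying each partition of the constants.

A *heap* $h$ is a finite partial map $\ell\mapsto a(\ell_1,\dots,\ell_r)$ from locations to labelled records. The elements of $\mathrm{dom}\,h$ are its *cells*, and $\mathrm{loc}\,h$ is the set of all locations that occur in it. The heap is *closed* if $\mathrm{loc}\,h\subseteq\mathrm{dom}\,h\cup C$.

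The graph of $h$ joins each cell to the locations it points to. The treewidth of $h$ is that of its graph. CMSO is interpreted on $\mathrm{loc}\,h\cup C$, with the constants and one relation for each label.

A *copy of $h$ over $X$* is the image of $h$ under a permutation of the locations that fixes $X$ pointwise. All our sets of heaps are closed under copies over $C$.

Let $L$ be a set of heaps and let $X\supseteq C$ be finite. Put $g\equiv_X g'$ if $g$ and $g'$ have the same cells in $X$, and
$$g\uplus e\in L\iff g'\uplus e\in L$$
whenever both unions are defined and $e$ shares with $g$ and $g'$ only locations in $X$. The set $L$ is *recognizable* if every $\equiv_X$ has finite index.

The definition immediately gives a *replacement principle*. Suppose a subheap of $g$ shares only locations of $X_1$ with $X$ and with the rest of $g$. Then replacing it by an $\equiv_{X_1}$-equivalent heap, whose other locations are fresh, preserves the $\equiv_X$-class of $g$.

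We use the following theorem, viewing each cell as a hyperedge.

**Fact** ([4, 10]; see [21] for hypergraphs). A set of closed heaps of bounded treewidth is CMSO-definable if and only if it is recognizable.

### Formulas

Terms are variables and constants. A *body* has the form $\exists\bar z.\ \alpha_1*\dots*\alpha_s$, where each atom is one of the following:

- an equality $t=t'$ or a disequality $t\ne t'$;
- a points-to atom $t\mapsto a(\bar t)$, with *source* $t$ and *fields* $\bar t$;
- an *ordinary call* $q(t_1,\dots,t_r)$, with *root* $t_1$;
- an *iterated call* $[\exists y.\,q(y,t_2,\dots,t_r)]^{m*}$, with *hub* $t_2$ if $r\ge2$.

In an iterated call, $y$ is fresh and $m\ge1$. The call denotes a separating conjunction of copies whose number is a multiple of $m$. This is only an abbreviation for the predicate $I_0$ defined by $I_0\Leftarrow\mathsf{emp}$ and $I_j\Leftarrow\exists y.\,q(y,\dots)*I_{j-1}$ for $j\in\mathbb Z/m$. A modulus counts in unary towards $n$, and as one symbol towards $d$.

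A *rule* has the form $p(\bar x)\Leftarrow\text{body}$, where the parameters $\bar x$ are distinct and include the free variables of the body. A *formula* is a finite disjunction of bodies without free variables, together with a finite set of rules.

We state the usual semantics through derivations. An *instance* is a rule or disjunct with a valuation of its variables that satisfies its equalities and disequalities. A *derivation of $h$* is a finite tree of instances with these properties.

- The top node is a disjunct. Every other node is a rule attached to a call of its parent, with the same predicate and argument values. The first argument of an iterated call is unconstrained.
- Every node is *complete*: each ordinary call has one child, and the number of children of each iterated call is a multiple of its modulus.
- The points-to atoms have distinct source values and together form $h$.

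The models of a formula are the heaps that have a derivation.

An *occurrence* is a node together with one of its terms. *Threads* are the classes of the equivalence on occurrences generated by argument passing and equalities. A formula is *established* if, in every derivation, every thread contains a constant or a source. It is *restricted* if every disequality in it and in its rules has a constant on one side.

### Contracts

A rule for $p(x_1,\dots,x_r)$ is *progressing* if it has exactly one points-to atom, and that atom has source $x_1$. It is also *connected* if it has no iterated calls and the root of each call is a field or a constant.

The *targets* of a rule are its hubs and its non-constant roots.

The *owned positions* of the predicates form the largest family with the following property. If position $i>1$ of $p$ is owned, then in every rule for $p$ the parameter $x_i$ occurs at an owned position of an ordinary call. Position 1 is always owned.

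A term of a rule is *anchored* if it is $x_1$, or the root of an ordinary call, or an existential variable at an owned position of an ordinary call.

A *contract* consists of rational numbers:

- $w_p(i,j)$, of either sign, for positions $i<j$ of each predicate $p$;
- $\lambda_p(i)\ge0$ for each position, with $\lambda_p(1)=0$;
- $\pi_\rho(t)\ge0$ for each term $t$ of each rule $\rho$, equal to zero unless $t$ is a field.

Given a pseudometric $|\cdot,\cdot|$ on terms, write $w[p(\bar t)]=\sum_{i<j}w_p(i,j)\,|t_i,t_j|$. The numbers must satisfy three conditions.

**(R1)** For each rule $\rho$ with head $p(\bar x)$, and every pseudometric on its terms,
$$\sum_{t\text{ target}}|x_1,t|+w[p(\bar x)]\ \le\ \sum_t\pi_\rho(t)\,|x_1,t|+\sum_{\alpha\text{ ordinary call}}w[\alpha].$$

**(R2)** In each such rule put
$$\mathrm{load}(t)=\pi_\rho(t)+\sum_{q(\bar u)\text{ ordinary call}}\ \sum_{j:\,u_j=t}\lambda_q(j).$$
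If $t$ is not anchored, then $\mathrm{load}(t)\le\lambda_p(i)$ when $t=x_i$, and $\mathrm{load}(t)=0$ when $t$ is not a parameter.

**(R3)** If $q$ occurs in an iterated call, then $w_q$ and $\lambda_q$ vanish, except possibly for $w_q(1,2)=\lambda_q(2)=:\kappa_q$. If the call occurs in a rule, then it has a hub and $\kappa_q\ge1$.

A formula is **routed** if its rules are progressing and it has a contract. The *weight* of a contract is the least integer $W\ge1$ that bounds the absolute values of its numbers.

Condition (R1) is the metric form of a multicommodity flow condition. Each cell must send one unit of flow to each target, along pointers used in either direction. A positive $w_p(i,j)$ is capacity that $p$ offers its caller, and a negative one is capacity that it borrows. Condition (R2) prevents flow from accumulating at one location.

**Examples.** Trees with parent pointers only are defined by
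$$\mathit{up}(x,y)\Leftarrow x\mapsto a(y)*[\exists z.\,\mathit{up}(z,x)]^{1*}.$$
This rule is routed, with $w(1,2)=\lambda(2)=\pi(y)=1$.

The usual nonempty list segment $\mathit{ls}(x,y)$ also admits $w(1,2)=\lambda(2)=1$. Hence the disconnected rule
$$p(x)\Leftarrow\exists u,v.\ x\mapsto a(u)*\mathit{ls}(u,v)*p(v)$$
is routed, because $|x,u|+|x,v|\le2|x,u|+|u,v|$.

In contrast, the rule $p(x,y)\Leftarrow\exists u,v.\ x\mapsto a(u)*p(u,v)*q(v,y)$, which builds lists $a^ib^i$, has no contract. Placing $x,u$ at 0 and $v,y$ at 1 turns (R1) into $1+w_p(1,2)\le w_p(1,2)$.

**Proof of Theorem 1.** The owned positions are a greatest fixed point, computable in polynomial time. By Farkas' lemma, (R1) holds exactly when its right side minus its left side is a nonnegative combination of the forms $|t,t'|$ and $|t,t''|+|t'',t'|-|t,t'|$. Taking the multipliers as extra unknowns, the three conditions become a linear program of polynomial size. Minimising a bound on the absolute values gives a solution of polynomial bit length.

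For connected rules take $w=\lambda=0$. Let $\pi$ be 1 on the targets, which are anchored fields, and 0 elsewhere. ∎

Theorem 2 therefore covers the fragments of [15, 19]. It also covers the safe problems of [16], once the parameters that always carry free variables are specialised to constants. That step multiplies $n$ by at most $d^d$.

## 3. The cut lemma

In this section and the next, $\psi$ is routed with weight $W$. We may assume that its disjuncts contain no points-to atoms, by replacing each one with a call to a new one-rule predicate with zero contract. The non-top nodes of a derivation of $h$ can then be identified with the cells of $h$.

Given such a derivation and a split $h=h_1\uplus h_2$, call a cell *mixed* if it has a child in the other part.

**Lemma 6.** If $h_1$ and $h_2$ share $s$ locations, then fewer than $K(s)=9dW(s+d)$ cells are mixed.

*Proof.* Let $S$ be the set of shared locations and $z$ its indicator function. Let $f$ be $0$ on $S$, $-1$ on $\mathrm{loc}\,h_1\setminus S$, and $1$ elsewhere. At each node, apply $f$ and $z$ to terms through their values, and use the pseudometric $|t,t'|=|f(t)-f(t')|$. Every field $t$ satisfies
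$$|x_1,t|\le z(x_1)+z(t).\tag{1}$$

For a cell $v$ with head $p(\bar x)$, put
$$T(v)=\sum_{t\text{ target}}|x_1,t|,\qquad \Phi(v)=w[p(\bar x)]-\sum_i\lambda_p(i)z(x_i).$$
Let $e(v)$ be the number of anchored terms of $v$ with value in $S$. Every load is at most $dW$, so (R2) gives
$$\sum_t\mathrm{load}(t)z(t)\le\sum_i\lambda_p(i)z(x_i)+dW\,e(v).$$
Combining this with (R1) and (1), we obtain
$$T(v)+\Phi(v)\le\sum_{u\text{ ordinary child of }v}\Phi(u)+2dW\,e(v).\tag{2}$$

A location is the value of at most one anchored occurrence of each of the three kinds. For $x_1$ and for roots, this holds because cells are distinct. An anchored existential variable can be followed down through owned positions to the source of some cell. Following argument passing upwards from that source recovers the variable, so distinct such occurrences give distinct cells. Hence $\sum_v e(v)\le3s$.

Sum (2) over all cells. The potentials cancel, except for those of the ordinary children of the top node and those of the children of iterated calls. The former have total absolute value at most $d^2W$. For a child $u$ of an iterated call with hub $t$, condition (R3) gives
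$$\Phi(u)=\kappa\,\bigl(|f(u)-f(t)|-z(t)\bigr),$$
and $\Phi(u)=0$ if there is no hub. This is nonnegative if $u\notin S$, and is always at least $-W$. Therefore
$$\sum_vT(v)+\sum_{u\text{ iterated},\ u\notin S}\Phi(u)\le7dWs+d^2W,\tag{3}$$
and every summand is nonnegative.

At most $2s+d$ cells lie in $S$ or have a child in $S\cup C$. Any other mixed cell $v$ has a child $u\notin C$ with $f(u)=-f(v)\ne0$. If $u$ is ordinary, then $T(v)\ge2$. If $u$ is iterated with hub $t$, then either $f(t)\neq f(v)$ and $T(v)\ge1$, or $\Phi(u)=2\kappa\ge2$. So each such $v$ contributes at least 1 to (3), and the bound follows. ∎

## 4. Deciding entailment

### Summaries

A *fragment* of a heap $g$ is a forest of instances of $\psi$, attached as in a derivation, together with a list of distinct nodes called *ports*. We require that:

- all roots of the forest are ports, and all non-ports are complete;
- no ordinary call has two children;
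- the points-to atoms of the non-root nodes have distinct source values and form $g$.

The *port data* record, for each port, its instance, the root of its tree, and the number of children at each call. For an iterated call this number is taken modulo the modulus.

Let $X\supseteq C$ be finite. A *summary over $X$* consists of port data and a set $M$ of port values disjoint from $X$. The heap $g$ *realises* the summary if some copy $g'$ of $g$ over $X$ has a fragment with these port data, such that every port value in $\mathrm{loc}\,g'\setminus X$ lies in $M$. The locations of $g'$ outside $X\cup M$ are then not port values, so they can be chosen fresh.

A summary is *accepting* if its only port is a complete instance of a disjunct. A heap satisfies $\psi$ exactly when it realises an accepting summary. We use two operations on summaries.

**Gluing.** Take two summaries over $X$ with $M_1\cap M_2=\emptyset$. Identify some pairs of ports, one from each, that carry equal instances. This must not create a cycle, a node with two parents, or an ordinary call with two children. Then remove some complete non-root nodes from the list of ports, and reorder the list. For $M$ take any set of the remaining port values outside $X$ that includes those in $M_1\cup M_2$. All of this can be done on the port data alone.

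Suppose disjoint heaps $g_1,g_2$ realise the two summaries and share only locations in $X$. Then $g_1\uplus g_2$ realises the result. Indeed, choose the two witnessing copies with fresh locations outside $X\cup M_i$. They share only locations in $X$, so their union is a copy of $g_1\uplus g_2$, and the glued fragment is a witness.

**Changing $X$.** Let $X'\supseteq C$ satisfy $X'\cap\mathrm{loc}\,g\subseteq X$. Take a summary over $X$ realised by $g$, with $M\cap X'=\emptyset$, and add to $M$ the port values in $(X\setminus X')\cap\mathrm{loc}\,g$. The result is realised by $g$ over $X'$, since a witnessing copy with fresh locations outside $X\cup M$ is also a copy over $X'$.

Now take a derivation of $h\models\psi$ and a subheap $g$. The top node and the edges from the cells of $g$ to their parents form a fragment of $g$. Its ports are the top node and the cells that are mixed for the split $(g,h\setminus g)$. The *trace* on $g$ over $X$ is the summary of this fragment in which $M$ is exactly the set of port values in $\mathrm{loc}\,g\setminus X$.

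If $g_1,g_2$ share only locations in $X$, then the trace on $g_1\uplus g_2$ is a gluing of their traces: identify the common nodes, and remove the ports that are no longer mixed. Changing $X$ takes traces to traces. By Lemma 6, a trace has at most $K(s)$ ports when $g$ shares $s$ locations with the rest of $h$.

**Lemma 7.** The set of models of a routed formula is recognizable.

*Proof.* Up to permutations fixing $X$, there are finitely many summaries with at most $K(|X|)$ ports. Suppose $g$ and $g'$ realise the same ones and have the same cells in $X$. Let $e$ be as in the definition of $\equiv_X$. If $g\uplus e\models\psi$, then the traces on $g$ and $e$ glue to an accepting summary. The heap $g'\uplus e$ realises that summary too. By symmetry, $g\equiv_Xg'$. ∎

### Proof of Theorem 2

Expand the iterated calls of $\varphi$ into ordinary rules. For a node $v$ of a derivation of $\varphi$, let $g_v$ be the heap of its subtree, and let $X_v$ consist of $C$ and the values of its head. Call the derivation *tame* if, for every $v$, all values used both inside and outside the subtree of $v$ lie in $X_v$.

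**Tame derivations suffice.** Take any derivation of $h\models\varphi$. Give each thread whose value is outside $C$ its own fresh location. This yields a tame derivation of a heap $h'$.

Let $\eta$ send each fresh location back to the old value and fix all other locations. Then $\eta(h')=h$, $\eta^{-1}(C)=C$, and $\eta$ is injective on $\mathrm{dom}\,h'\cup C$.

Suppose $h'\models\psi$. Applying $\eta$ to a derivation of this preserves everything except possibly the disequalities.

- If $\psi$ is restricted, they are preserved because $\eta$ fixes $C$ and $\eta^{-1}(C)=C$.
- If $\psi$ is established, they are preserved because all values lie in $\mathrm{dom}\,h'\cup C$.
- If $\varphi$ is established, then $h'$ is closed, so $h$ is simply a copy of $h'$.

In each case $h\models\psi$.

**The algorithm.** Let $K=K(d)$. To each node $v$ of a tame derivation we assign a *state*. It consists of the head with its values, the sets $X_v\cap\mathrm{dom}\,g_v$ and $X_v\cap\mathrm{loc}\,g_v$, and a set $\Theta_v$ of summaries over $X_v$ with at most $K$ ports. Sets of summaries over $X$ are always kept closed under permutations fixing $X$.

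To compute $\Theta_v$, let $Y$ consist of $C$ and all values at $v$, so that $|Y|\le d$.

1. Change the set $\Theta_u$ of each child $u$ from $X_u$ to $Y$.
2. For the empty heap, and for each points-to atom of $v$, list all realised summaries over $Y$ with at most $K$ ports. The fragments involved have at most one edge.
3. Glue these sets together one after another, discarding results with more than $K$ ports.
4. Change from $Y$ to $X_v$.

By induction, $g_v$ realises every member of $\Theta_v$. By tameness, each intermediate heap shares only locations in $Y$ with the rest of the whole heap. So, again by induction, $\Theta_v$ contains the trace of every derivation of $\psi$ on the whole heap. Thus the whole heap satisfies $\psi$ exactly when the top state contains an accepting summary.

The state of $v$ depends only on its instance and the states of its children. Subderivations can be renamed apart outside their sets $X_u$. The sets $X_u\cap\mathrm{dom}\,g_u$ therefore determine whether they can be assembled without allocating a location twice. So we can compute all attainable states, up to renaming, as a least fixed point, and then check the top states.

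Up to renaming there are $(nKd)^{O(Kd)}=n^{\mathrm{poly}(d,W)}$ summaries. There are exponentially more states, and each rule has at most $d$ calls. This gives the time bound, and Theorem 1 gives membership in 3EXPTIME. Hardness holds already for progressing, connected and established rules [14], where $W=1$. ∎

## 5. Elimination forests of bounded congestion

This section is purely graph-theoretic, and all graphs have treewidth less than $k$.

A *separation* $(A,B)$ is a pair of sets that cover the vertices, with no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$. We use the standard fact [23] that for every vertex set $X$ there is a separation of order at most $k$ with at most $2|X|/3$ elements of $X$ in each of $A\setminus B$ and $B\setminus A$.

The *congestion* of a family of walks is the largest number of them that contain one vertex. Shortening walks to paths does not increase it.

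**Lemma 8.** Every vertex set $Q$ of a graph $G$ has a superset $U$ such that:

(a) every component of $G-U$ has at most $6k$ neighbours;

(b) there are paths from all vertices of $U$ to $Q$, with congestion at most 3.

*Proof.* Consider sets $U\supseteq Q$ together with partitions of $V(G)\setminus U$ into pairwise non-adjacent parts. Choose one that minimises the cost
$$|U|+\sum_{D\text{ part}}\max(0,|N(D)|-4k).$$

(a) Suppose a part $D$ has $s>6k$ neighbours. Take a balanced separation $(A,B)$ for $N(D)$. Move $D\cap A\cap B$ into $U$, and replace $D$ by $D\setminus A$ and $D\setminus B$. Each new neighbourhood has size at most $2s/3+k$, and the two sizes sum to at most $s+2k$. The contribution $s-4k$ is therefore replaced by at most
$$k+\max(0,\ 2s/3-3k,\ s-6k)<s-4k,$$
a contradiction.

(b) Let $S$ be any vertex set, and let $B$ be the union of the components of $G-S$ that miss $Q$. By Menger's theorem with vertex capacities 3, it suffices to show that $|U\cap(B\cup S)|\le3|S|$.

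Replace $U$ by $(U\setminus B)\cup S$, and take as parts $B$ and the sets $D\setminus(B\cup S)$. The part $B$ costs at most $|S|$, and each old part $D$ gains at most $|S\cap D|$ neighbours. Minimality gives $|U\cap B|\le|S|+2|S\setminus U|$, which implies the required inequality. ∎

**Lemma 9.** Let $H$ be connected and let $a,b\in V(H)$. There are an $a$–$b$ path $P$, vertices $a=x_1,\dots,x_l=b$ in this order on $P$, and a set $Q$ containing them, such that:

(a) each component of $H-Q$ is avoided by some $a$–$b$ path;

(b) there are paths from all vertices of $Q$ to $\{x_1,\dots,x_l\}$, with congestion at most $k$;

(c) for $1\le j<l$ there are separations $(A_j,B_j)$ of order at most $k$, with $x_1,\dots,x_j\in A_j$ and $x_{j+1},\dots,x_l\in B_j$, such that $A_1\subseteq A_2\subseteq\cdots$.

*Proof.* Take an elimination tree $E$ of $H$ in which every $E_v$ is connected and $|N(E_v)|<k$. To obtain one, root a tree decomposition. From the current connected set, remove a vertex in the highest bag that meets the set, and recurse on the components. That bag contains the neighbourhood of the current set.

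Choose $P$ so that it meets each $E_v$ in a subpath, possibly empty. Such a path between two vertices of $E_v$ is built recursively. If both lie in one child subtree, stay inside it. Otherwise go through $v$, using recursively built paths to neighbours of $v$ inside the child subtrees that contain the ends.

Call $v$ *essential* if every $a$–$b$ path meets $E_v$. Ancestors of essential vertices are essential. Let $x_1,\dots,x_l$ be the essential vertices on $P$.

If $P$ has vertices strictly between $x_j$ and $x_{j+1}$, they lie in a single maximal inessential subtree $I_j$. By the choice of $P$, the $I_j$ are distinct. Their neighbours are essential. Put
$$Q=\{x_1,\dots,x_l\}\cup\bigcup_jN(I_j).$$

Each $I_j$ is a component of $H-Q$ and is avoided by some $a$–$b$ path. All other components are avoided by $P$. This proves (a).

For (b), give each $x_j$ the trivial path. For every other $y\in Q$, choose $j$ with $y\in N(I_j)$ and join $y$ to $x_j$ through $I_j$.

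For (c), note that $x_j$ and $x_{j+1}$ are comparable in $E$, since they are adjacent or both lie in $N(I_j)$. By symmetry, suppose that $y=x_{j+1}$ is the descendant. The part of $P$ up to $x_j$ avoids $E_y$, so it lies in one component $A$ of $H-E_y$. No vertex of $P$ from $y$ onwards lies in $A$, since otherwise some $a$–$b$ path would avoid $E_y$. Hence $(A,(V(H)\setminus A)\cup N(E_y))$ separates the $x_i$ as required, and has order less than $k$.

To make the separations nested, choose each $(A_j,B_j)$ of minimum order and, subject to that, with $A_j$ smallest. The pairs
$$(A_j\cap A_{j+1},\,B_j\cup B_{j+1})\quad\text{and}\quad(A_j\cup A_{j+1},\,B_j\cap B_{j+1})$$
are candidates for $j$ and $j+1$ respectively. Their total order equals that of the two chosen separations. So both have minimum order, and $A_j\subseteq A_{j+1}$. ∎

**Lemma 10.** Let $Z$ be a connected vertex set of $G$ with $|N(Z)|\le6k$, and let $a,b\in Z$. There is a set $U=\{u_1,\dots,u_m\}\subseteq Z$ containing $a$ and $b$ such that:

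(a) every component $D$ of $G[Z]-U$ has $|N(D)|\le6k$ and is avoided by some $a$–$b$ path in $G[Z]$;

(b) there are paths in $G[Z]$ from $u_{i+1}$ to $u_i$, for $1\le i<m$, with congestion at most $146k^2$;

(c) for each $i$, at most $78k^2$ of $u_1,\dots,u_i$ are joined to $\{u_{i+1},\dots,u_m\}$ by an edge or through a component $D$.

*Proof.* Apply Lemma 9 to $G[Z]$. Then apply Lemma 8 to $Q\cup N(Z)$ in $G[Z\cup N(Z)]$, and let $U$ be the part of the resulting set that lies in $Z$. This gives (a).

Stop each path of Lemma 8 at its first vertex in $Q\cup N(Z)$. Extend those that end in $Q$ using Lemma 9(b). At most $18k$ end in $N(Z)$, and we replace these by arbitrary paths in $Z$ to $x_1$. Each $u\in U$ now has a path $R_u$ in $Z$ to some $x_{\sigma(u)}$. The congestion is at most $3+3k+18k\le24k$.

Put $A_l=Z$ and $\tau(u)=\min\{j:u\in A_j\}$. Suppose that exactly one of $\sigma(u),\tau(u)$ is at most $j$. Then $R_u$ meets $A_j\cap B_j$. For each $j$, this therefore happens for at most $24k^2$ vertices $u$.

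Extend each $R_u$ along $P$ to $x_{\tau(u)}$. Each piece $P[x_j,x_{j+1}]$ is used at most $24k^2$ times, so the extended walks have congestion at most $24k+48k^2\le72k^2$. In particular, at most $72k^2$ vertices share a value of $\tau$.

Order $U$ by nondecreasing $\tau$. Join consecutive vertices using their extended walks and the part of $P$ between the ends of these walks. The congestion is at most $2\cdot72k^2+2$, which proves (b).

For (c), let $j=\tau(u_i)$. At most $72k^2$ of the vertices in question have $\tau=j$. The others lie in $A_{j-1}$, while $u_{i+1},\dots,u_m$ do not. Each of these others therefore lies in $A_{j-1}\cap B_{j-1}$, or is a neighbour of a component $D$ that meets this set. By (a), there are at most $6k^2$ of them. ∎

### Proof of Theorem 5

Put $\Delta=876k^3+1$, $R=72k^2\Delta$ and $\gamma=R+146k^2+1$. We prove the following claim by induction on $|Z|$. The forest is obtained by applying it to each component of $G$.

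**Claim.** Let $Z$ be connected with $|N(Z)|\le6k$. Suppose we are given a list of at most $R$ *requests*, which are pairs of distinct vertices of $N(Z)$, and also a vertex $p\in N(Z)$ if $N(Z)\neq\emptyset$. Then there exist:

- an elimination tree $F$ of $G[Z]$ with $|N(F_v)|\le\beta$ in $G$ for all $v$;
- for each request, a path between its two vertices with interior in $Z$;
- for each $v$, a path $P_v$ to its parent with all non-final vertices in $Z$, where $p$, if given, counts as the parent of the root.

Moreover, each vertex of $Z$ is a non-final vertex of at most $\gamma$ of all these paths.

Let there be $r\le R$ requests. A most frequent pair $\{s,t\}$ occurs $\mu\ge r/(36k^2)$ times. Choose neighbours $a,b\in Z$ of $s,t$ respectively, or choose $a,b$ arbitrarily if $r=0$. Apply Lemma 10.

Make $u_1,\dots,u_m$ a descending chain of $F$. The tree for each component $D$ of $G[Z]-U$ will hang below the last $u_i$ in $N(D)$. By Lemma 10(c), $|N(F_{u_i})|\le78k^2+6k\le\beta$.

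No component $D$ separates $a$ from $b$. Contract the components and apply Menger's theorem, with capacity 1 on the contracted vertices and capacity 2 on $U$. This gives two $a$–$b$ paths such that no component meets both. Route $\lceil\mu/2\rceil$ copies of $\{s,t\}$ along one and the remaining copies along the other. Route all other requests arbitrarily through $Z$. Add the paths of Lemma 10(b), and a path from $u_1$ to $p$ if $p$ is given.

For each path and each component $D$, replace the portion between its first and last visits to $D$ by a path inside $D$. Now each path visits $D$ at most once. The vertices just before and after such a visit form a request for $D$.

At most $6k\cdot146k^2+1=\Delta$ of the added paths meet $D$. So the number of requests for $D$ is at most
$$r-\lfloor\mu/2\rfloor+\Delta\ \le\ r-\lfloor r/(72k^2)\rfloor+\Delta\ \le\ R.$$
The last inequality holds because the middle expression is nondecreasing in $r$ and equals $R$ at $r=R$.

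Apply the induction hypothesis to each $D$, taking as $p$ the vertex it hangs from. Replace the visits to $D$ by the paths obtained for its requests. A vertex of $U$ lies on at most $\gamma$ paths from this round, and the paths $P_v$ with $v\in D$ can contain it only as their final vertex. This proves the claim.

**Guided treewidth.** By definition [4], $G$ has guided treewidth at most $q$ if it has a tree decomposition and a $q$-coloured family of rooted subtrees with two properties. Subtrees of the same colour are disjoint. For each bag, some vertex lies in a subtree rooted at $x$ for every $x$ in the bag.

Use the bags $\{v\}\cup N(F_v)$. Let $T_x$ be a spanning tree, rooted at $x$, of the union of $\{x\}$ and all $P_v$ with $x\in N(F_v)$. This union is connected, because the parent of such a $v$ is either $x$ or another such vertex. The vertex $v$ lies in $T_x$ for every $x$ in its bag.

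A vertex $y$ is non-final on at most $\gamma$ paths, and each path is used by at most $\beta$ trees. If $y$ is final on $P_v$, then $N(F_v)\subseteq\{y\}\cup N(F_y)$. So $y$ lies in at most $\beta\gamma+\beta+1$ trees.

In a tree decomposition with bags of size at most $k$, the bags that meet $T_x$ form a subtree. Each bag belongs to at most $k(\beta\gamma+\beta+1)=O(k^8)$ of these subtrees. Greedy colouring from the root downwards uses no more colours than this. ∎

## 6. Expressive completeness

We prove Theorem 3. First let $\psi$ be established and routed. Its models are closed. In a derivation, each location outside $C$ is the value of at most one thread, since sources are distinct. The derivation, with $C$ added to every bag, is therefore a tree decomposition of bounded width. Lemma 7 and the Fact give CMSO-definability.

Conversely, let $L$ be a CMSO-definable set of closed heaps of treewidth less than $k$.

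**Removing constants.** Record in each label which constant, if any, is the address of the cell, and which fields hold which constants. Then delete those fields. The resulting set has no constants, is CMSO-definable, and has bounded treewidth. Given a formula for it, restore the fields. Add to each rule either $x_1=c$, or $x_1\ne c$ for all constants $c$, as its label prescribes. The result defines $L$, is established, and has the same contract.

So assume that $C=\emptyset$. By the Fact, $L$ is recognizable. Below, "bounded" means bounded in terms of $L$. For each $h\in L$, fix $F$ and the paths $P_v$ given by Theorem 5 for the graph of $h$. We shall read off one rule from each cell, and show that only finitely many rules arise.

### Step 1: interfaces

Let $g_v$ be the restriction of $h$ to $F_v$. Define
$$X_v=\{v\}\cup N(F_v)\cup\{t\in F_v:\text{a cell outside }F_v\text{ points to }t\}.$$
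Let $Y_v$ consist of $X_v$ and the locations that $v$ points to. Both sets have bounded size. Every child $u$ of $v$ satisfies
$$X_u\subseteq Y_v\cup\{u\},\qquad Y_v\cap F_u\subseteq X_u.\tag{4}$$

### Step 2: iterated children

Call a child $u$ of $v$ *free* if:

- $F_u\cap Y_v=\emptyset$, so that no cell outside $F_u$ points into $F_u$;
- $P_u\subseteq F_u\cup\{v\}$;
- for $y\neq u$, the path $P_y$ lies inside $F_u$ if $y\in F_u$, and avoids $F_u$ otherwise.

If one of the last two conditions fails, some path has an edge between $F_u$ and a non-final vertex in $\{v\}\cup N(F_v)$. So $v$ has at most $|Y_v|+2\gamma(\beta+1)$ non-free children. We regard the roots of $F$ as free children of an extra top node. For them, $X_u=\{u\}$.

List each $X_u$ as a tuple with $u$ first. If $u$ is free and has a parent in $F$, put that parent second. The *class* of $u$ is the $\equiv_{X_u}$-class of $g_u$, taken up to renaming of this tuple. Finitely many classes occur.

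Group free siblings by their class and by the tuple $X_u\setminus\{u\}$. Each node has boundedly many groups.

For any $X$, the $\equiv_X$-classes of heaps with no cell in $X$ form a finite commutative monoid, under the union of copies that share only $X$. So there is an $m\ge1$, depending only on $L$, such that in every group $m$ copies of a member are equivalent over $X_u\setminus\{u\}$ to $2m$ copies.

In each group with at least $2m$ members, declare some members *iterated*. Choose their number to be a multiple of $m$ that leaves between $m$ and $2m-1$ others. All remaining cells are *ordinary*. Every node now has boundedly many ordinary children.

### Step 3: the contract

For each edge of the graph of $h$, fix a pointer that induces it. A step along this edge *belongs to* the source of the pointer. Close each $P_y$ into a cyclic walk $\Gamma_y$ by adding a *virtual step* from the parent of $y$ to $y$. This step belongs to the parent.

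If $y$ is free, then the steps of $P_y$ belong to $F_y$, and every other walk has all or none of its steps belonging to $F_y$.

Call $\Gamma_y$ *active at $v$* if some step of it belongs to $F_v$, and $y$ is not an iterated proper descendant of $v$. The preceding observation has two consequences for a child $u$ of $v$.

- If $u$ is iterated, no walk active at $v$ has a step belonging to $F_u$.
- If $u$ is ordinary, a walk with a step belonging to $F_u$ is active at $u$ exactly when it is active at $v$.

Only boundedly many walks active at $v$ visit a given vertex $t$. Indeed, $t$ is non-final on at most $\gamma$ paths. For any other such walk $\Gamma_y$, the cell $y$ is a child of $t$. Boundedly many children are ordinary, and an iterated one must be $v$ or an ancestor of $v$.

Suppose that some but not all steps of a walk belong to $F_v$. Then the walk is active at $v$. Its maximal runs of steps belonging to $F_v$ are its *segments at $v$*.

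Each end $t$ of a segment lies in $X_v$. If $t\notin F_v$, then a cell of $F_v$ points to it. If $t\in F_v$, then either a cell outside $F_v$ points to it, or $t=v$.

Give a run of steps with ends $s,t$ the formal *value* $-|s,t|$ if it contains the virtual step, and $|s,t|$ otherwise. Define:

- $w_v$ as the sum of the values of all segments at $v$, read as coefficients on pairs of positions of $X_v$;
- $\lambda_v(t)$, for $t\in X_v\setminus\{v\}$, as the number of steps of walks active at $v$ that use a pointer from $F_v$ to $t$;
- $\pi_v(t)$ as the number of steps of walks active at $v$ that use a pointer from $v$ to $t$.

All these integers are bounded.

### Step 4: the rules

Let the predicate $p_v$ be named by the class of $v$ together with $w_v$ and $\lambda_v$. Using locations as variable names, form a rule with head $p_v(X_v)$. Its body consists of:

- the points-to atom of $v$;
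- the call $p_u(X_u)$ for each ordinary child $u$;
- one iterated call with modulus $m$ for each group that has iterated members, using the predicate and arguments of these members.

Variables outside $X_v$ are existentially quantified. In the same way, form a disjunct from the roots of $F$. Up to renaming, finitely many rules and disjuncts arise from all $h\in L$. Let $\psi$ be the resulting formula. By construction, every $h\in L$ satisfies $\psi$.

**$\psi$ is established.** The class of $v$ determines which positions of $X_v$ lie in $F_v$. By (4), each element of $Y_v\cap F_v$ other than $v$ occurs at such a position of a non-free child. These positions are therefore owned. Every existential variable is an ordinary child or an element of $Y_v\cap F_v$, so it occurs at an owned position. Hence the existential variables of the rules are anchored, and every thread contains a source.

**$\psi$ is routed.** For a free child $u$ of $v$, the only segment at $u$ is $P_u$. Its last step is the only step of any walk that uses a pointer leaving $F_u$. Thus $w_u=|u,v|$ and $\lambda_u(v)=1$, and all other entries vanish. For roots of $F$, all entries vanish. So the members of a group do share one predicate, and (R3) holds.

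A non-anchored term $t$ is a parameter. The steps counted by $\pi_v(t)$, and by $\lambda_u(t)$ for the ordinary children $u$, are distinct and are all counted by $\lambda_v(t)$. This is (R2).

For (R1), consider a walk active at $v$ whose steps do not all belong to a single child subtree. Its steps belonging to $F_v$ split into *items*: single steps belonging to $v$, and segments at ordinary children.

In any pseudometric, the value of a segment at $v$ is at most the sum of the values of its items. Without a virtual step, this is the triangle inequality. Otherwise, let the segment have ends $s,t$, and let the item containing the virtual step have ends $s',t'$. The assertion is then
$$|s',t'|\le|s,t|+\sum(\text{values of the other items}),$$
which is again the triangle inequality. Likewise, if the whole walk belongs to $F_v$, the values of its items have a nonnegative sum.

Summing over the walks gives
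$$w_v\le\sum_t\pi_v(t)\,|v,t|+\sum_{u\text{ ordinary child}}\bigl(w_u-|v,u|\bigr).$$
The targets are the ordinary children and possibly the hub $v$, which contributes zero. So this is (R1).

**Every model of $\psi$ lies in $L$.** In a derivation, different threads have different values, since each contains a source. Different variables at one node lie in different threads, since there are no equalities and the arguments of each call are distinct. Hence valuations are injective, and a subtree shares only its head values with the rest of the derivation.

We show by induction that the heap of each subtree lies in the class named by its predicate. Suppose the rule at its root was read off from a cell $v$ of $h\in L$. Rename locations so that the valuation is the original one. By the induction hypothesis and the replacement principle, we may replace the heap of each child by a copy of the corresponding $g_u$.

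The result differs from a copy of $g_v$ only in the sizes of the groups that have iterated members. For each such group, both sizes are at least $m$, and they agree modulo $m$. The roots of free children are not parameters and occur nowhere else in the rule. By the choice of $m$ and the replacement principle, the result is therefore equivalent to $g_v$ over $X_v$.

At the top node, the same argument shows that the whole heap is $\equiv_\emptyset$-equivalent to a member of $L$. So it lies in $L$. ∎

## 7. Regular graph grammars

Encode a labelled hypergraph as a heap with a fieldless cell $\bullet$ for each vertex, and a cell $a(v_1,\dots,v_r)$ for each hyperedge. This encoding and its inverse preserve bounded treewidth and CMSO-definability, where CMSO on hypergraphs may quantify over edges.

A *regular graph grammar* is a routed formula without constants, equalities or disequalities that satisfies three further conditions.

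1. The arguments of each call are distinct. The existential variables of each body are the roots of its ordinary calls, one for each call.
2. Each predicate is a *vertex predicate*, whose rules allocate $\bullet$, or an *edge predicate*, whose rule bodies are single atoms $x_1\mapsto a(\bar t)$ with $a\neq\bullet$ and $x_1\notin\bar t$.
3. The root of a call to an edge predicate occurs nowhere else in that body.

By Theorem 1, this can be checked in polynomial time. Every variable denotes a cell of its own. So erasing the $\bullet$ atoms and the first arguments of edge predicates gives an HR grammar that generates exactly the encoded hypergraphs.

**Proof of Theorem 4.** A regular graph grammar is established. By Theorem 3, its language is CMSO-definable and has bounded treewidth.

For the converse we run Section 6 with a particular forest. Apply Theorem 5 to the graph that joins two vertices when they share a hyperedge. Hang each hyperedge cell as a leaf below its deepest vertex, with a one-step path to it. Nullary hyperedges become isolated roots. Route each step of the old paths through a hyperedge containing its ends, and shorten the walks to paths. Since ranks are bounded, neighbourhoods and congestion stay bounded.

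Now no cell outside any $F_v$ points into $F_v$. Hence $Y_v=X_v=\{v\}\cup N(F_v)$, and $N(F_v)$ contains only vertex cells. Record in each predicate name whether its cell is a vertex or a hyperedge. The formula built in Section 6 then satisfies conditions 1–3.

Finally, any HR grammar becomes an established formula for its encoded language when each new vertex and each terminal hyperedge is given a cell. Theorem 2 then decides inclusion. ∎

The grammar can be computed from a CMSO sentence and a treewidth bound. The corresponding set has a computable HR grammar, and inclusion of an HR language in a CMSO-definable set is decidable [12]. One can therefore enumerate regular graph grammars and test both inclusions.

Two quantitative questions remain open. Our grammars for treewidth $k$ have nonterminals of arity $O(k^2)$, and we have not shown that linear arity suffices. We also do not know whether the 3EXPTIME bound for unbounded weights is optimal.
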